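\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{propn}{Proposition}[section]
\newtheorem{thm}[propn]{Theorem}
\newtheorem{lemma}[propn]{Lemma}
\newtheorem{cor}[propn]{Corollary}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}

\newcommand{\ve}{\varepsilon}
\newcommand{\Bil}{\mathsf{B}}
\newcommand{\Hil}{\mathsf{H}}
\newcommand{\kil}{\mathsf{k}}
\newcommand{\khat}{\widehat{\kil}}
\newcommand{\chat}{\widehat{c}}
\newcommand{\dhat}{\widehat{d}}
\newcommand{\Fock}{\mathcal{F}}
\newcommand{\Sh}{\mathcal{S}_h}
\newcommand{\dQS}{\Delta^{\mathrm{QS}}}
\newcommand{\cb}{{\mathrm{cb}}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\ot}{\otimes}
\newcommand{\conv}{\star}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Comp}{\mathbb{C}}
\newcommand{\Rplus}{\mathbb{R}_+}
\numberwithin{equation}{section}

\begin{document}

\title[Elementary quantum random walk approximation]
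{An elementary proof of quantum random walk approximation on $C^*$-bialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Lindsay and Skalski on the
approximation of completely positive quantum stochastic convolution cocycles
by quantum random walks. One formula provides the walks in all cases, and
they converge by Euler's exponential formula and dominated convergence.
No quantum stochastic integration is used.
\end{abstract}

\maketitle

\section*{Introduction}

In~\cite{LS4} Lindsay and Skalski proved that every Markov-regular, completely
positive, contractive quantum stochastic (QS) convolution cocycle on a counital
multiplier $C^*$-bialgebra is a limit of quantum random walks, which may be taken
*-homomorphic and/or preunital when the cocycle is. This covers Markov-regular
quantum L\'evy processes on locally compact quantum groups. Their proof draws on
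four earlier theorems. The walks are built, case by case, from the
characterisation of stochastic generators (\cite{LS3}, Theorem~5.2), the
implementability of structure maps (\cite{LS1}, Theorem~A6) and Skalski's dilation
theorem (\cite{Ska}). Convergence is then imported from a theorem of Belton
(\cite{Bel}, Theorem~7.6), whose proof compares discrete and continuous multiple
QS integrals. Here we prove the same result (Theorem~\ref{main}) from the
definition of a cocycle, using none of these.

The proof rests on two observations. First, if $\epsilon$ is the counit and
$\varphi$ is the generator of the cocycle then, for an explicit block-diagonal
operator $R_h$, the map $\epsilon(\cdot)I+R_h\varphi(\cdot)R_h$ inherits all the
required properties from the cocycle. Second, cocycle and walk, applied to an
exponential vector, give functions of a finite set of times. At each such set
both values are explicit convolution products, and one tends to the other by
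Euler's formula. Dominated convergence does the rest.

Random walk approximation of QS cocycles goes back to Lindsay and Parthasarathy
(\cite{LiP}); see also~\cite{AtP} and~\cite{Sah}. Quantum L\'evy processes on
compact quantum semigroups were treated by Franz and Skalski (\cite{FrS}).
Closest to our convergence argument is that of Belton, Gnacik and Lindsay
(\cite{BGL}), who use the semigroup decomposition and Euler's formula to prove
strong convergence to operator cocycles, and point out that their method adapts to
quantum L\'evy processes; Banach-algebra-valued walks are studied in~\cite{DaL}.
We apply Euler's formula at each set of times, rather than to matrix elements
between exponential vectors, and this yields the completely bounded norm
convergence asserted in~\cite{LS4} directly. The description of Fock space by
finite sets is Guichardet's (\cite{Gui}). Time-ordered kernels like those below
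are familiar from Maassen's calculus (\cite{Maa}) and from continuous matrix
product states (\cite{VeC}). The support projection of the counit is used in a
similar way in~\cite{LS2}, for bialgebras of discrete type.

\section{Preliminaries}

This section fixes notation and proves the few facts about cocycles that we need.
Throughout, $\kil$ is a Hilbert space and $\Bil$ is a counital $C^*$-bialgebra.
Thus $\Bil$ is a $C^*$-algebra with a coassociative nondegenerate *-homomorphism
$\Delta:\Bil\to M(\Bil\ot\Bil)$ and a character $\epsilon$ satisfying
$(\mathrm{id}\ot\epsilon)\circ\Delta=(\epsilon\ot\mathrm{id})\circ\Delta=\mathrm{id}$.

\emph{General notations.}
Inner products are linear on the right, and $|\Hil\ra:=B(\Comp;\Hil)$ is a Hilbert
space $\Hil$ with its column operator space structure. We regard $\kil$ as a
subspace of $\khat:=\Comp\oplus\kil$, with orthogonal projection $\dQS$, and put
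$e_0:=\binom10$ and $\chat:=\binom1c$ for $c\in\kil$. The vectors $\chat$ span
$\khat$. For a function or constant $f$ and an interval $J$, we write $f_J$ for
$1_Jf$. Step functions are right-continuous and compactly supported.

\subsection{Normal extensions}
A completely bounded map $\Bil\to B(\Hil)$ has a unique normal extension to
$\Bil^{**}$, which we denote by the same symbol. Extension preserves the cb-norm
and complete positivity, and the map is \emph{preunital} precisely when its
extension is unital (\cite{LS3}, Section~1). Let $p\in\Bil^{**}$ be the support
projection of $\epsilon$, and $p^\perp:=1-p$. Then $p$ is central, $\epsilon(p)=1$
and $pb=\epsilon(b)p$ for all $b\in\Bil^{**}$.

\subsection{Convolution}
For completely bounded maps $X$ and $Y$, from $\Bil$ into spaces of operators
between Hilbert spaces, $X\conv Y:=(X\ot Y)\circ\Delta$, with $X\ot Y$ extended
strictly (\cite{LS3}, Sections~1 and~2). This product is bilinear and associative,
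with unit $\epsilon$. It satisfies
\begin{gather}
\|X\conv Y\|_\cb\le\|X\|_\cb\|Y\|_\cb, \label{submult}\\
\big(VX(\cdot)W\big)\conv\big(V'Y(\cdot)W'\big)
=(V\ot V')(X\conv Y)(\cdot)(W\ot W'), \label{natural}
\end{gather}
for bounded operators $V,W,V',W'$, as one sees by factorising $X$ and $Y$ through
nondegenerate representations. In particular $(\Bil^*,\conv)$ is a unital Banach
algebra; on it, norm and cb-norm coincide.

\subsection{Fock space and kernels}
Give the set of finite subsets $\bs=\{s_1<\dots<s_m\}$ of an interval
$J\subset\Rplus$ the measure $d\bs$ which is Lebesgue measure on each simplex and
has unit mass at $\emptyset$. The $m$-point subsets then have measure $|J|^m/m!$.
The symmetric Fock space $\Fock_J$ over $L^2(J;\kil)$ consists of the
square-integrable functions $x$ with $x(\bs)\in\kil^{\ot\#\bs}$, and
$\Fock:=\Fock_{\Rplus}$. The exponential vectors
\[
\ve(f)(\bs):=f(s_1)\ot\dots\ot f(s_m)
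\]
of step functions $f$ are total. We write $\Omega:=\ve(0)$, and view
$L^2(J;\kil)$ as the functions supported on singletons. For $J$ followed by an
adjacent interval $J'$, the identification $\Fock_J\ot\Fock_{J'}=\Fock_{J\cup J'}$
is $(x\ot y)(\bs)=x(\bs\cap J)\ot y(\bs\cap J')$.

Say that a linear map $X:\Bil\to|\Fock_J\ra$ has \emph{kernel} $K$ if
$K(\bs)\in CB(\Bil;|\kil^{\ot\#\bs}\ra)$ depends measurably on $\bs$ and, for each
$b$, $X(b)(\bs)=K(\bs)(b)$ almost everywhere. In this case
\begin{equation}\label{L2}
\|X\|_\cb^2\le\int\|K(\bs)\|_\cb^2\,d\bs,
\end{equation}
because, for $[b_{ij}]\in M_n(\Bil)$ and $z\in\Comp^n$,
\[
\sum\nolimits_i\Big\|\sum\nolimits_j z_jX(b_{ij})\Big\|^2
=\int\sum\nolimits_i\Big\|\sum\nolimits_j z_jK(\bs)(b_{ij})\Big\|^2d\bs.
\]

\subsection{Convolution cocycles}
A \emph{completely positive, contractive QS convolution cocycle} is a family of
completely positive contractions $l_t:\Bil\to B(\Fock_{[0,t[})$ ($t\ge0$)
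satisfying
\[
l_0=\epsilon,\qquad l_{s+t}=l_s\conv(\sigma_s\circ l_t),
\]
where $\sigma_s:B(\Fock_{[0,t[})\to B(\Fock_{[s,s+t[})$ is the shift. Operators on
$\Fock_{[0,t[}$ act on $\Fock$ by ampliation. The cocycle is called preunital, or
*-homomorphic, if every $l_t$ is. Put
\[
\lambda^{g,f}_t:=\big\la\ve(g_{[0,t[}),\,l_t(\cdot)\,\ve(f_{[0,t[})\big\ra\in\Bil^*.
\]
By~\eqref{natural}, $\lambda^{c,d}$ is a convolution semigroup for all
$c,d\in\kil$. The cocycle is \emph{Markov-regular} if these semigroups are
norm-continuous, so that $\lambda^{c,d}_t=\exp_\conv(t\gamma_{c,d})$ with
$\gamma_{c,d}\in\Bil^*$. For step functions $g$ and $f$, \eqref{natural} also gives
$\lambda^{g,f}_{s+t}=\lambda^{g,f}_s\conv\lambda_t^{g(s),f(s)}$ whenever both are
constant on $[s,s+t[$. Hence
\begin{equation}\label{ode}
\lambda^{g,f}_t=\epsilon+\int_0^t\lambda^{g,f}_s\conv\gamma_{g(s),f(s)}\,ds.
\end{equation}

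\emph{From now on $l$ is a Markov-regular, completely positive, contractive QS
convolution cocycle on $\Bil$}, and $\mu_t:=l_t-\epsilon(\cdot)I$.

\subsection{The generator and the kernel of a cocycle}
Lemmas~\ref{generator} and~\ref{ito} are known; they follow from Theorem~5.2
of~\cite{LS3} (compare~\cite{LiW}). We include direct proofs.

\begin{lemma}\label{generator}
There is a normal completely bounded map $\varphi:\Bil^{**}\to B(\khat)$ such that,
for $c,d\in\kil$ and $b\in\Bil^{**}$,
\begin{equation}\label{gen}
\la\chat,\varphi(b)\dhat\,\ra
=\lim_{t\to0^+}t^{-1}\big\la\ve(c_{[0,t[}),\mu_t(b)\ve(d_{[0,t[})\big\ra
=\gamma_{c,d}(b)-\la c,d\ra\epsilon(b).
\end{equation}
The map $\varphi(p^\perp\,\cdot)$ is completely positive; $\varphi(1)\le0$, with
equality if $l$ is preunital; and
\begin{equation}\label{Z}
Z:=-\varphi(p)=\begin{bmatrix}\kappa&\la\xi|\\ |\xi\ra&N\end{bmatrix}
\quad\text{with }\kappa\ge0,\ \xi\in\kil\text{ and }N\le I_\kil.
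\end{equation}
\end{lemma}

\begin{proof}
The second equality in~\eqref{gen} holds by the definition of $\gamma_{c,d}$.
Define $V_t:\khat\to\Fock_{[0,t[}$ by $\binom zc\mapsto z\Omega+c_{[0,t[}$, and put
$\varphi_t:=t^{-1}V_t^*\mu_t(\cdot)V_t$. Fix $b\in\Bil^{**}$. By the
Kadison--Schwarz inequality, and since $\lambda^{0,0}_t=\epsilon+O(t)$,
\[
\|\mu_t(b)\Omega\|^2\le\lambda^{0,0}_t(b^*b)
-2\operatorname{Re}\big(\overline{\epsilon(b)}\lambda^{0,0}_t(b)\big)
+|\epsilon(b)|^2=O(t).
\]
The vectors $\ve(c_{[0,t[})$ and $V_t\chat$ are within $O(t^{1/2})$ of $\Omega$, so
$\mu_t(b)$ and $\mu_t(b)^*=\mu_t(b^*)$ map them to vectors of norm $O(t^{1/2})$.
They are also within $O(t)$ of each other. Therefore
\[
\la\chat,\varphi_t(b)\dhat\,\ra
=t^{-1}\big\la\ve(c_{[0,t[}),\mu_t(b)\ve(d_{[0,t[})\big\ra+O(t^{1/2}).
\]
Thus every matrix element of $\varphi_t(b)$ converges. By the uniform boundedness
principle, $\varphi_t(b)$ converges weakly to a bounded operator $\varphi(b)$,
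which satisfies~\eqref{gen}.

Now $\varphi_t(p^\perp\,\cdot)=t^{-1}V_t^*l_t(p^\perp\,\cdot)V_t$ is completely
positive; $\varphi_t(1)\le0$, with equality if $l$ is preunital; and
$0\le-\varphi_t(p)\le t^{-1}V_t^*V_t=t^{-1}\oplus I_\kil$. Letting $t\to0^+$ gives
the stated properties. Finally
$\varphi=\varphi(p^\perp\,\cdot)-\epsilon(\cdot)Z$ is completely bounded, and it is
normal by~\eqref{gen}.
\end{proof}

The map $\varphi$ is the \emph{stochastic generator} of $l$. For $c\in\kil$ set
\begin{equation}\label{ab}
\alpha_c:=\la e_0,\varphi(\cdot)\chat\,\ra\in\Bil^*,\qquad
\beta_c:=\dQS\varphi(\cdot)\chat+\epsilon(\cdot)c\in CB(\Bil;|\kil\ra),
\end{equation}
so that $\gamma_{d,c}=\alpha_c+\la d,\beta_c(\cdot)\ra$. Given a step function $f$,
with jumps $t_1<\dots<t_k$ in $]r,t[$, put
\[
E_{r,t}:=\exp_\conv\big((t_1-r)\alpha_{f(r)}\big)\conv\dots\conv
\exp_\conv\big((t-t_k)\alpha_{f(t_k)}\big).
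\]

\begin{lemma}\label{kernel}
The map $l_t(\cdot)\ve(f_{[0,t[}):\Bil\to|\Fock_{[0,t[}\ra$ has kernel given by
$K_t(\emptyset):=E_{0,t}$ and
\[
K_t(\bs):=E_{0,s_1}\conv\beta_{f(s_1)}\conv E_{s_1,s_2}\conv\dots\conv
\beta_{f(s_m)}\conv E_{s_m,t}.
\]
Moreover $\|K_t(\bs)\|_\cb\le e^{Ct}C^{\#\bs}$, where $C$ depends only on $\varphi$
and $\|f\|_\infty$.
\end{lemma}

\begin{proof}
The bound follows from~\eqref{submult}, and shows that $\bs\mapsto K_t(\bs)(b)$ is
square-integrable. For a step function $g$, variation of constants in~\eqref{ode}
gives
\[
\lambda^{g,f}_t=E_{0,t}+\int_0^t\lambda^{g,f}_s\conv
\la g(s),\beta_{f(s)}(\cdot)\ra\conv E_{s,t}\,ds.
\]
Iterating, and using~\eqref{natural}, we obtain the Dyson series
$\lambda^{g,f}_t(b)=\int\la\ve(g)(\bs),K_t(\bs)(b)\ra\,d\bs$, the integral being over
subsets of $[0,t[$. The result follows since the vectors $\ve(g_{[0,t[})$ are total.
\end{proof}

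\begin{lemma}\label{ito}
If $l$ is *-homomorphic then, for $a,b\in\Bil^{**}$,
\begin{equation}\label{structure}
\varphi(a^*b)=\varphi(a)^*\epsilon(b)+\overline{\epsilon(a)}\varphi(b)
+\varphi(a)^*\dQS\varphi(b).
\end{equation}
\end{lemma}

\begin{proof}
By normality we may take $a,b\in\Bil$. By Lemma~\ref{kernel}, the function
$\mu_t(b)\ve(d_{[0,t[})$ is $O(t)$ at $\emptyset$, equals
$\dQS\varphi(b)\dhat+O(t)$ uniformly on singletons, and has $L^2$-norm $O(t)$ on the
remaining sets. Hence
\[
\big\la\mu_t(a)\ve(c_{[0,t[}),\mu_t(b)\ve(d_{[0,t[})\big\ra
=t\big\la\varphi(a)\chat,\dQS\varphi(b)\dhat\,\big\ra+O(t^2).
\]
Multiplicativity of $l_t$ says that
$\mu_t(a^*b)=\mu_t(a)^*\epsilon(b)+\overline{\epsilon(a)}\mu_t(b)+\mu_t(a)^*\mu_t(b)$.
Take matrix elements between $\ve(c_{[0,t[})$ and $\ve(d_{[0,t[})$, divide by $t$,
and apply~\eqref{gen}.
\end{proof}

\section{Approximation by random walks}

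We first show that a walk converges to $l$ if its rescaled step converges to
$\varphi$, and then write down a suitable step. For $h>0$, call the intervals
$J_j:=[(j-1)h,jh[$ \emph{cells}, and define isometries
\[
D_j:\khat\to\Fock_{J_j},\quad\binom zc\mapsto z\Omega+h^{-1/2}c_{J_j}.
\]
With $D^{(h)}_n:=D_1\ot\dots\ot D_n$, the $n$-step walk is embedded in Fock space by
\[
\Xi^{(h)}_n:B(\khat^{\ot n})\to B(\Fock),\quad
A\mapsto D^{(h)}_nAD^{(h)*}_n\ot I_{[nh,\infty[}.
\]
For $x\in\Fock$ write $l_{t,x}:=l_t(\cdot)|x\ra$ and
$\Xi^{(h)}_{n,x}:=\Xi^{(h)}_n(\cdot)|x\ra$. For maps
$\psi^{(h)}\in CB(\Bil;B(\khat))$ put $\psi^{(h)}_n:=(\psi^{(h)})^{\conv n}$, with
$\psi^{(h)}_0:=\epsilon$. Finally let $\Sh:=h^{-1/2}\oplus I_\kil\in B(\khat)$.

\begin{thm}\label{convergence}
Suppose that $\varphi^{(h)}:=\Sh\big(\psi^{(h)}(\cdot)-\epsilon(\cdot)I\big)\Sh$
tends to $\varphi$ in cb-norm as $h\to0^+$. Then, for every step function $f$ and
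every $T\ge0$,
\[
\sup_{t\in[0,T]}\big\|l_{t,\ve(f)}-\Xi^{(h)}_{[t/h],\ve(f)}\circ\psi^{(h)}_{[t/h]}
\big\|_\cb\to0\quad\text{as }h\to0^+.
\]
\end{thm}

\begin{proof}
Enlarge $T$ so that $f$ vanishes outside $[0,T[$. By compactness it suffices to show
that
\begin{equation}\label{difference}
l_{\tau,\ve(f)}-\Xi^{(h)}_{n,\ve(f)}\circ\psi^{(h)}_n,\quad\text{where }n:=[\tau/h],
\end{equation}
tends to $0$ in cb-norm along any sequence of pairs $(h,\tau)$ with $h\to0^+$ and
$\tau\to t$ in $[0,T]$. Note that $nh\to t$ too.

\emph{The kernel of the walk.}
Define $\alpha^h_c$ and $\beta^h_c$ by~\eqref{ab}, with $\varphi^{(h)}$ in place of
$\varphi$; they converge in cb-norm to $\alpha_c$ and $\beta_c$. Let $c_j$ be the
average of $f$ over $J_j$. Then $D_j^*\ve(f_{J_j})=\binom1{h^{1/2}c_j}$, so
\[
D_j\psi^{(h)}(b)D_j^*\ve(f_{J_j})
=(\epsilon+h\alpha^h_{c_j})(b)\,\Omega+\big(\beta^h_{c_j}(b)\big)_{J_j}.
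\]
By~\eqref{natural}, $D^{(h)}_n\psi^{(h)}_n(\cdot)D^{(h)*}_n\ve(f_{[0,nh[})$ is the
convolution of these $n$ maps. Its kernel $K^h_n(\bs)$ is therefore zero if two points
of $\bs$ share a cell, and otherwise
\[
K^h_n(\bs)=Y_1\conv\dots\conv Y_n,\quad\text{where }
Y_j:=\begin{cases}\beta^h_{c_j}&\text{if $J_j$ meets $\bs$},\\
\epsilon+h\alpha^h_{c_j}&\text{if not}.\end{cases}
\]
The two maps in~\eqref{difference} thus have kernels
\begin{equation}\label{two}
K_\tau(\bs\cap[0,\tau[)\ot\ve(f)(\bs\setminus[0,\tau[)
\quad\text{and}\quad
K^h_n(\bs\cap[0,nh[)\ot\ve(f)(\bs\setminus[0,nh[).
\end{equation}
Both vanish unless $\bs\subset[0,T[$. By~\eqref{submult}, both have cb-norm at most
$e^{CT}C^{\#\bs}$, for a constant $C$ independent of $\tau$ and small $h$. This bound
is square-integrable over the subsets of $[0,T[$. By~\eqref{L2} and dominated
convergence, it remains to show that the two kernels have the same limit in cb-norm,
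for almost every $\bs$.

\emph{The pointwise limit.}
Discarding a null set, suppose that $\bs$ contains neither $t$ nor a jump of $f$.
Write $\bs':=\bs\cap[0,t[\,=\{s_1<\dots<s_m\}$, $s_0:=0$ and $s_{m+1}:=t$. Eventually
$\bs\cap[0,\tau[\,=\bs\cap[0,nh[\,=\bs'$, so the second tensor factors
in~\eqref{two} agree. Clearly $K_\tau(\bs')\to K_t(\bs')$.

Eventually, too, the points of $\bs'$ lie in distinct cells, on each of which $f$ is
constant. These cells contribute the factors $\beta^h_{f(s_i)}\to\beta_{f(s_i)}$ to
$K^h_n(\bs')$. Among the empty cells between $s_i$ and $s_{i+1}$, a bounded number
contain a jump of $f$, and each of those contributes $\epsilon+O(h)$. The rest form a
bounded number of runs on which $f$ is constant. A run of $q$ cells on which $f=c$,
with $qh\to r$, contributes
\[
(\epsilon+h\alpha^h_c)^{\conv q}\to\exp_\conv(r\alpha_c),
\]
by Euler's formula in the Banach algebra $\Bil^*$. The product over these empty cells
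therefore tends to $E_{s_i,s_{i+1}}$. By~\eqref{submult},
$K^h_n(\bs')\to K_t(\bs')$, as required.
\end{proof}

The step of the walk is built from the entries $\kappa$ and $\xi$ in~\eqref{Z}.

\begin{propn}\label{walk}
For $h>0$ set
\[
\psi^{(h)}:=\epsilon(\cdot)I+R_h\varphi(\cdot)R_h,\quad\text{where }
R_h:=\begin{bmatrix}h^{-1}+\kappa&0\\0&I_\kil+h|\xi\ra\la\xi|\end{bmatrix}^{-1/2}.
\]
\begin{enumerate}
\item[(a)] $\Sh\big(\psi^{(h)}(\cdot)-\epsilon(\cdot)I\big)\Sh\to\varphi$ in cb-norm
as $h\to0^+$.
\item[(b)] Each $\psi^{(h)}$ is a completely positive contraction, and is preunital if
$l$ is.
\item[(c)] Each $\psi^{(h)}$ is *-homomorphic if $l$ is.
\end{enumerate}
\end{propn}

\begin{proof}
(a) This holds because
$\Sh R_h=R_h\Sh=(1+h\kappa)^{-1/2}\oplus(I_\kil+h|\xi\ra\la\xi|)^{-1/2}$ tends to $I$
in norm.

(b) By~\eqref{Z},
\[
R_h^{-2}-Z=h^{-1}|e_0-h\xi\ra\la e_0-h\xi|+\big(0\oplus(I_\kil-N)\big)\ge0.
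\]
Thus
$\psi^{(h)}=R_h\big(\varphi(p^\perp\,\cdot)+\epsilon(\cdot)(R_h^{-2}-Z)\big)R_h$ is
completely positive. Also $\psi^{(h)}(1)=I+R_h\varphi(1)R_h\le I$, with equality if
$l$ is preunital.

(c) Putting $a=p$ in~\eqref{structure} gives $\varphi(b)=Z\dQS\varphi(b)$, whose first
row reads
\begin{equation}\label{row}
\la e_0|\varphi(b)=\la\xi|\varphi(b)\qquad(b\in\Bil^{**}).
\end{equation}
Taking $b=p$ and applying both sides to $e_0$, we find $\kappa=\|\xi\|^2$. Hence
\[
R_h^2=\dQS+\frac h{1+h\kappa}\big(|e_0\ra\la e_0|-|\xi\ra\la\xi|\big),
\]
and~\eqref{row} gives $\varphi(a)^*R_h^2\varphi(b)=\varphi(a)^*\dQS\varphi(b)$.
Multiplying~\eqref{structure} on both sides by $R_h$ and adding $\epsilon(a^*b)I$ now
yields $\psi^{(h)}(a^*b)=\psi^{(h)}(a)^*\psi^{(h)}(b)$.
\end{proof}

\begin{rems}
(i) In the *-homomorphic case the walk itself is not new. It is the one obtained by
rotating a representation in Proposition~2.2 of~\cite{LS4}, following~\cite{FrS},
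with parameter $h/(1+h\|\xi\|^2)$. Writing it in terms of $\varphi$ is what allows the
same formula to serve in the other cases.

(ii) Although it is not needed below, the argument also gives Theorem~2.1
of~\cite{LS4}, in which $l$ is the possibly unbounded cocycle generated by an
arbitrary $\varphi\in CB(\Bil;B(\khat))$. Indeed Lemma~\ref{kernel} and
Theorem~\ref{convergence} use only adaptedness and~\eqref{ode}, which is the weak form
of the QS differential equation defining that cocycle. To pass from step functions to
all $f\in L^2(\Rplus;\kil)$, note that the formulae~\eqref{two} remain valid, with $E$
the time-ordered exponential of $\alpha_{f(\cdot)}$. The maps $\alpha_c$, $\beta_c$,
$\alpha^h_c$ and $\beta^h_c$ are affine in $c$, and averaging over cells does not
increase $L^2$-norms. So, by~\eqref{L2}, the difference~\eqref{difference} is bounded
uniformly for $\tau\le T$, small $h$ and $f$ in any ball. Being holomorphic in $f$, it
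is equi-Lipschitz on balls by Cauchy's estimate, and convergence extends by density.
\end{rems}

We can now deduce Theorem~2.4 of~\cite{LS4}. It is stated there for small $h$ and for
$x$ in the span of the exponential vectors.

\begin{thm}[Lindsay--Skalski]\label{main}
For every Markov-regular, completely positive, contractive QS convolution cocycle $l$
on a counital $C^*$-bialgebra $\Bil$, there are completely positive contractions
$\psi^{(h)}:\Bil\to B(\khat)$ \textup{(}$h>0$\textup{)} such that
\[
\sup_{t\in[0,T]}\big\|l_{t,x}-\Xi^{(h)}_{[t/h],x}\circ\psi^{(h)}_{[t/h]}\big\|_\cb\to0
\quad\text{as }h\to0^+,
\]
for all $T\ge0$ and $x\in\Fock$. These maps are preunital if $l$ is preunital, and
*-homomorphic if $l$ is *-homomorphic.
\end{thm}

\begin{proof}
Take the maps of Proposition~\ref{walk}. Theorem~\ref{convergence} gives the
convergence when $x$ is the exponential vector of a step function. The difference is
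linear in $x$, and has cb-norm at most $2\|x\|$ because $l_t$ and
$\Xi^{(h)}_n\circ\psi^{(h)}_n$ are complete contractions. The convergence therefore
extends to all $x\in\Fock$.
\end{proof}

A Fock-space quantum L\'evy process is a preunital *-homomorphic cocycle, so we also
recover the final corollary of~\cite{LS4}.

\begin{cor}
A Markov-regular Fock-space quantum L\'evy process on $\Bil$ is a limit of preunital
*-homomorphic quantum random walks, pointwise on $\Bil$ in the strong operator
topology and locally uniformly in time.
\end{cor}

\begin{thebibliography}{BGL}

\bibitem[AtP]{AtP} S.~Attal and Y.~Pautrat, From repeated to continuous quantum
interactions, \emph{Ann. Henri Poincar\'e} \textbf{7} (2006), 59--104.

\bibitem[Bel]{Bel} A.C.R.~Belton, Random-walk approximation to vacuum cocycles,
\emph{J. London Math. Soc.} (2) \textbf{81} (2010), 412--434.

\bibitem[BGL]{BGL} A.C.R.~Belton, M.~Gnacik and J.M.~Lindsay, Strong convergence of
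quantum random walks via semigroup decomposition, \emph{Ann. Henri Poincar\'e}
\textbf{19} (2018), 1711--1746.

\bibitem[DaL]{DaL} B.K.~Das and J.M.~Lindsay, Quantum random walk approximation in
Banach algebra, \emph{J. Math. Anal. Appl.} \textbf{430} (2015), 465--482.

\bibitem[FrS]{FrS} U.~Franz and A.~Skalski, Approximation of quantum L\'evy processes
by quantum random walks, \emph{Proc. Indian Acad. Sci. Math. Sci.} \textbf{118}
(2008), 281--288.

\bibitem[Gui]{Gui} A.~Guichardet, \emph{Symmetric Hilbert Spaces and Related Topics},
Lecture Notes in Math. \textbf{261}, Springer, 1972.

\bibitem[LiP]{LiP} J.M.~Lindsay and K.R.~Parthasarathy, The passage from random walk
to diffusion in quantum probability II, \emph{Sankhy\=a Ser. A} \textbf{50} (1988),
151--170.

\bibitem[LS$_1$]{LS1} J.M.~Lindsay and A.G.~Skalski, Quantum stochastic convolution
cocycles II, \emph{Comm. Math. Phys.} \textbf{280} (2008), 575--610.

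\bibitem[LS$_2$]{LS2} J.M.~Lindsay and A.G.~Skalski, Convolution semigroups of states,
\emph{Math. Z.} \textbf{267} (2011), 325--339.

\bibitem[LS$_3$]{LS3} J.M.~Lindsay and A.G.~Skalski, Quantum stochastic convolution
cocycles III, \emph{Math. Ann.} \textbf{352} (2012), 779--804.

\bibitem[LS$_4$]{LS4} J.M.~Lindsay and A.G.~Skalski, Quantum random walk approximation
on locally compact quantum groups, arXiv:1110.3990.

\bibitem[LiW]{LiW} J.M.~Lindsay and S.J.~Wills, Markovian cocycles on operator algebras
adapted to a Fock filtration, \emph{J. Funct. Anal.} \textbf{178} (2000), 269--305.

\bibitem[Maa]{Maa} H.~Maassen, Quantum Markov processes on Fock space described by
integral kernels, in \emph{Quantum Probability and Applications II}, Lecture Notes in
Math. \textbf{1136}, Springer, 1985, 361--374.

\bibitem[Sah]{Sah} L.~Sahu, Quantum random walks and their convergence,
arXiv:math/0505438.

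\bibitem[Ska]{Ska} A.~Skalski, Completely positive quantum stochastic convolution
cocycles and their dilations, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{143}
(2007), 201--219.

\bibitem[VeC]{VeC} F.~Verstraete and J.I.~Cirac, Continuous matrix product states for
quantum fields, \emph{Phys. Rev. Lett.} \textbf{104} (2010), 190405.

\end{thebibliography}

\end{document}
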